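\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

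\title{Galois structure of the logarithmic differentials of general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\to X$ be a general Galois cover of smooth projective curves in characteristic $p$, with an arbitrary finite group $G$ and arbitrary ramification. We prove a Chevalley--Weil formula for the $G$-module of logarithmic differentials of $Y$. It gives the generalized Hasse--Witt invariant of a simple module $V$ as soon as the genus of $X$ exceeds a bound depending only on $\dim V$ and on the size of the ramification. The bound is independent of $G$ and of $p$. For symplectic $V$ the formula has a correction term equal to $0$ or $1$, which we compute for tame covers in odd characteristic. In particular, for $p$ odd, every \'etale cover of degree at most $r$ of the generic curve of genus $g\ge g_0(r)$ is ordinary. This extends the theorem of Nakajima and Zhang from abelian groups to all finite groups; by an example of Raynaud, a bound on the genus is necessary. We apply this to embedding problems and deformation rings for the fundamental group of the generic curve.
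\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $Y$ be a smooth projective geometrically irreducible curve over a separably closed field $K$ containing $k$. Suppose a finite group $G$ acts faithfully on $Y$ over $K$. Let $\pi:Y\to X=Y/G$ be the quotient morphism, and let $g$ be the genus of $X$.

Hecke \cite{Hecke} asked how $\HH^0(Y,\Omega_Y)$ decomposes under $G$. The answer is expressed in terms of ramification data by Chevalley and Weil \cite{CW} when $p\nmid\#G$, by Nakajima \cite{Nak86} and Kani \cite{Kani} when $\pi$ is tame, and by Bleher, Chinburg and Kontogeorgis \cite{BCK} when $G$ has cyclic Sylow $p$-subgroups. See \cite{Garnek,GK} for later work.

In characteristic $p$ the Cartier operator singles out a finer module. Fix a finite non-empty set $T\subset X(\Kb)$ that contains the branch points. Let $\Lambda$ be the $\mathbb{F}_p[G]$-module of logarithmic differentials $df/f$ on $Y_{\Kb}$ that are regular outside $\pi^{-1}(T)$. Its holomorphic elements form the group of $p$-torsion points of the Jacobian of $Y$. It is through $\Lambda$ that differentials control the \'etale $p$-covers of $Y$, and hence the fundamental group. Nakajima \cite{Nak85} proved that $\Lambda$ is free if $G$ is a $p$-group. Therefore $\Lambda$ is always projective, and
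\begin{equation}
\label{eq:mu}
k\otimes_{\mathbb{F}_p}\Lambda\;\cong\;\bigoplus_V P(V)^{\mu(V)}
\end{equation}
where $V$ ranges over the simple $k[G]$-modules and $P(V)$ is the projective cover of $V$. Up to normalization, the $\mu(V)$ are the generalized Hasse--Witt invariants of the cover (see \cite{Borne,Stalder}). They vary with the moduli of the cover, even for trivial $G$. So the analogue of Hecke's problem is to find their values for a general cover.

Most of what is known concerns abelian groups. Nakajima \cite{Nak83} and Zhang \cite{Zhang} proved that the abelian \'etale covers of the generic curve are ordinary; see also \cite{OP}. For ramified covers, Bouw \cite{Bouw} and Pink \cite{Pink} gave upper bounds in terms of local data and studied when they are attained. Recent results on abelian covers of the line are in \cite{LMS,Blache}. For non-abelian groups the obvious expectation is false: Raynaud \cite[Thm.~2]{Ray00} showed that the generic curve of any genus $g\ge 2$ has a non-ordinary \'etale Galois cover, with solvable group of order prime to $p$.

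In this article we show that Raynaud's phenomenon is confined to representations whose dimension is large compared with the genus. In the remaining range we give a formula for $\mu(V)$, valid for every finite group.

More precisely, let $R$ be the smallest divisor on $X$ such that $\pi^*R$ dominates the different of $\pi$. For a tame cover, $R$ is the reduced branch divisor. We call $\pi$ \emph{general} if each of its locally trivial first order deformations is induced by a derivation of $K$ (see Definition \ref{def:general}). Every \'etale cover of the generic curve is general, and so is every tame cover of the generic pointed curve branched at the marked points. Every wild cover has a general deformation with the same local actions.

For a finite dimensional $k[G]$-module $V$, let $V^{(i)}$ be its $i^{\mathrm{th}}$ Frobenius twist, and define
$$\cL(V)=(V\otimes_k\pi_*\cO_Y)^G,\qquad v(V)=-\deg\cL(V).$$
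The integer $v(V)$ is a sum over the branch points $x$ of terms that depend only on the local action of an inertia group $G_x$; these terms are the $v$-function of \cite{WY}. Suppose $x$ is tame, with $\#G_x=n$ and fundamental character $\theta_x$. Write $V|_{G_x}=\bigoplus_j\theta_x^{-a_j}$ with $0\le a_j<n$. We call the numbers $a_j/n$ the \emph{exponents} of $V$ at $x$. Their sum is the local term at $x$, as in the Chevalley--Weil formula. We say $V$ is \emph{symplectic} if it has a non-degenerate $G$-invariant alternating form. In this case the exponents at $x$ fall into pairs $\{\alpha,\alpha'\}$ with $\alpha+\alpha'\in\mathbb{Z}$.

\begin{theorem}
\label{thm:main}
For all integers $r\ge 1$ and $\ell\ge 0$ there is an integer $g_0(r,\ell)$, independent of $p$ and $G$, with the following property. Suppose $\pi$ is general, $\deg R\le\ell$ and $g\ge g_0(r,\ell)$. Then for every simple $k[G]$-module $V$ of dimension at most $r$,
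$$\mu(V)=(g-1)\dim V+\sum_{x\in T}\dim V^{G_x}+\min_{i}\left(v(V^{(i)})-\epsilon(V^{(i)})\right),$$
where $\epsilon$ takes values in $\{0,1\}$ and satisfies the following.
\begin{itemize}
\item[(i)] If $V$ is not symplectic then $\epsilon(V)=0$.
\item[(ii)] If $V$ is symplectic, $p$ is odd and $\pi$ is tame, then $\epsilon(V)\equiv\sum_x\sum_\alpha\lfloor p\alpha\rfloor \bmod 2$, where $x$ ranges over the branch points and $\alpha$ over one member of each pair of exponents of $V$ at $x$.
\end{itemize}
\end{theorem}

Two features distinguish Theorem \ref{thm:main} from earlier results. First, it applies to every general cover, and so to every component of the moduli space of \'etale or tame covers. When $p$ divides $\#G$ it is difficult to control the degenerations of these components, and our proof uses no degeneration. Second, the bound involves only the dimension of $V$. For example, one genus serves for the two-dimensional representations of all the groups $\mathrm{SL}(2,\mathbb{F}_q)$ at once. We do not make $g_0$ explicit, and we do not determine $\epsilon(V)$ for symplectic $V$ when $p=2$ or $\pi$ is wild.

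The \'etale case deserves a separate statement. By the \emph{generic curve} of genus $g\ge 3$ we mean the geometric generic fiber of the universal curve over $\mathcal{M}_g\otimes\overline{\mathbb{F}}_p$. Put $g_0(r)=\max\{3,g_0(r,0)\}$.

\begin{theorem}
\label{thm:ordinary}
Suppose $p$ is odd. Let $X$ be the generic curve of genus $g\ge g_0(r)$, and let $\Pi$ be its fundamental group.
\begin{itemize}
\item[(i)] Every connected \'etale cover of $X$ of degree at most $r$ is ordinary. So is every \'etale Galois cover whose group has no simple module over $\overline{\mathbb{F}}_p$ of dimension greater than $r$.
\item[(ii)] If $V$ is a continuous representation of $\Pi$ over $\overline{\mathbb{F}}_p$ whose composition factors have dimension at most $r$, then
$$\dim\HH^1(\Pi,V)=(g-1)\dim V+\dim V^\Pi.$$
\end{itemize}
\end{theorem}

The formula in (ii) is the one for a free group of rank $g$. Pacheco and Stevenson \cite{PS} and Borne \cite{Borne} reduced embedding problems for $\Pi$ with $p$-group kernel to the computation of these dimensions. We obtain a purely group theoretic answer.

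\begin{theorem}
\label{thm:embedding}
Keep the assumptions of Theorem $\ref{thm:ordinary}$.
\begin{itemize}
\item[(i)] Let $P$ be a normal $p$-subgroup of a finite group $\Gamma$, with Frattini subgroup $\mathrm{Fr}(P)$. Suppose the composition factors $V$ of the $\Gamma$-module $\overline{\mathbb{F}}_p\otimes P/\mathrm{Fr}(P)$ have dimension at most $r$. Then a surjection $\Pi\to\Gamma/P$ lifts to a surjection $\Pi\to\Gamma$ if and only if, for all these $V$,
$$\dim\HH^1(\Gamma,V)\le(g-1)\dim V+\dim V^\Gamma.$$
\item[(ii)] If $q$ is a power of $p$ and $n^2\le r$, then the universal deformation ring of every absolutely irreducible representation $\Pi\to\mathrm{GL}(n,\mathbb{F}_q)$ is a power series ring over $W(\mathbb{F}_q)$ in $n^2(g-1)+1$ variables.
\end{itemize}
\end{theorem}

Here is an outline of the proof of Theorem \ref{thm:main}. Suppose the Hasse--Witt map attached to $V$ is neither injective nor surjective. Its kernel and cokernel give non-zero differentials $\omega'$ and $\omega$ on $Y$, with values in $V$ and $V^*$. Since they persist under deformation, $\langle\omega(x),\omega'(x)\rangle=0$ for all $x$. First order arguments of this kind go back to Koblitz \cite{Koblitz}. When $\dim V=1$ this is already a contradiction. In general we prove that it forces the much stronger identity
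\begin{equation}
\label{eq:twopoint}
\langle\omega(x),\omega'(y)\rangle+\langle\omega(y),\omega'(x)\rangle=0\qquad\text{on }Y\times Y,
\end{equation}
which can only hold if $V$ is symplectic and the kernel is a line. Mumford's parity theorem \cite{Mumford} then gives (ii).

To prove (\ref{eq:twopoint}), we differentiate along Schiffer variations. As in Rauch's formula over $\mathbb{C}$, the derivatives are described by a kernel on $X\times X$ with a pole on the diagonal. This kernel satisfies many linear relations modulo functions of bounded tensor rank. The key point is that, as $g\to\infty$, the functions of bounded rank form a union of factorial rings, in which the coefficients of these relations have no common factor. We can therefore solve the relations. This produces a subbundle of bounded degree, which must come from a subrepresentation. Schiffer variations are used by Landesman, Litt and Sawin \cite{LLS} to study the monodromy of covers in characteristic $0$, and our last step adapts an isomonodromy argument of Landesman and Litt \cite{LL}.

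In \S\ref{s:prelim} we fix notation. In \S\ref{s:subbundles} we bound the degrees of subbundles. In \S\ref{s:kernels} we prove the statement about functions of bounded rank, Proposition \ref{prop:division}, and in \S\ref{s:variation} we apply it to differentials. Theorem \ref{thm:main} is proved in \S\ref{s:rank}, and Theorems \ref{thm:ordinary} and \ref{thm:embedding} in \S\ref{s:etale}.

\section{Equivariant bundles, exact forms and derivations}
\label{s:prelim}

We keep the notation of the introduction and assume $g\ge 2$. Unless stated otherwise, $\ell=\deg R$ and $V$ is a $k[G]$-module of dimension $r$. Let $L=K(X)$, and let $E=E(V)=(V\otimes_kK(Y))^G$ be the generic fiber of $\cL=\cL(V)$. This is an $L$-vector space of dimension $r$ with dual $E(V^*)$.

\begin{lemma}
\label{lem:different}
If $\cF$ is a $G$-equivariant vector bundle on $Y$, then $\cF(-\pi^*R)\subseteq\pi^*\left((\pi_*\cF)^G\right)\subseteq\cF$.
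\end{lemma}

\begin{proof}
By Galois descent, the natural map $\pi^*((\pi_*\cF)^G)\to\cF$ is generically bijective. Let $(a_i)$ be a local basis of $\pi_*\cO_Y$. Its dual basis $(a_i^*)$ for the trace form lies in the inverse different, and $\sum_ia_i^*\sigma(a_i)$ is $1$ for $\sigma=1$ and $0$ otherwise. Hence $s=\sum_ia_i^*\sum_{\sigma\in G}\sigma(a_is)$ for every local section $s$ of $\pi_*\cF$.
\end{proof}

In particular,
\begin{equation}
\label{eq:lattices}
0\le v(V)\le r\ell\qquad\text{and}\qquad\cL(V^*)\subseteq\cL(V)^\vee\subseteq\cL(V^*)(R).
\end{equation}
An $L$-subspace $N\subseteq E$ determines an equivariant subbundle $\cS\subseteq V\otimes\cO_Y$, and so an equivariant morphism from $Y$ to a Grassmannian. We call $N$ \emph{constant} if this morphism is constant, that is, if $\cS=N_0\otimes_K\cO_Y$ for a $K[G]$-submodule $N_0$ of $V\otimes K$. Define
$$e(N)=-\deg\cS/\#G\ge 0\qquad\text{and}\qquad\cN=N\cap\cL=(\pi_*\cS)^G.$$
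By Lemma \ref{lem:different},
\begin{equation}
\label{eq:height}
-e(N)-r\ell\le\deg\cN\le-e(N).
\end{equation}

\subsection{Exact forms}
A \emph{$V$-valued form} is an element of $E\otimes\Omega$, where $\Omega=\Omega_{L/K}$. Its poles are measured with respect to $\cL\otimes\Omega_X$. The differential of $K(Y)$ over $K$ induces $d:E\to E\otimes\Omega$, and the elements of $dE$ are called \emph{exact}.

Let $Y'\to X'$ be the base change of $\pi$ by the Frobenius endomorphism of $K$, so that $X'$ has function field $L'=KL^p$. We use the relative Frobenius morphism to view sheaves on $X$ as sheaves on $X'$. The kernel of $d$ is $E'=(V\otimes K(Y'))^G$, and $E=L\otimes_{L'}E'$. Let $C:\Omega\to\Omega_{L'/K}$ be the relative Cartier operator. The following is a form of Raynaud's duality \cite[\S4]{Ray82}.

\begin{lemma}
\label{lem:duality}
The pairing $(da,\beta)\mapsto C\langle a,\beta\rangle$ from $dE(V)\times dE(V^*)$ to $\Omega_{L'/K}$ is perfect. If $\cA$ is a vector bundle on $X$ with generic fiber $E$, then this pairing identifies the Serre dual of the bundle $d\cA$ on $X'$ with the sheaf of exact forms in $\cA^\vee\otimes\Omega_X$.
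\end{lemma}

\begin{proof}
The pairing is well defined because $\langle a,\beta\rangle$ is exact for $a\in E'$. Let $(e_i)$ be an $L'$-basis of $E'$ with dual basis $(e_i^*)$, and let $t$ be a separating element of $L$. Then
\begin{equation}
\label{eq:bases}
d(t^je_i)\qquad\text{and}\qquad t^{p-1-j}e_i^*\,dt\qquad(1\le i\le r,\ 1\le j\le p-1)
\end{equation}
are dual bases with respect to the generator $C(t^{p-1}dt)$ of $\Omega_{L'/K}$. The second statement holds because $\eta\in\Omega$ is regular at $x$ if and only if $C(f\eta)$ is regular for all $f\in\cO_{X,x}$.
\end{proof}

Put $H(V)=\HH^1(X,\cL(V))$. By the Riemann--Roch theorem,
\begin{equation}
\label{eq:RR}
\dim H(V)=(g-1)r+\dim V^G+v(V).
\end{equation}
Raising functions to the $p^{\mathrm{th}}$ power defines a semilinear map $\varphi:E(V^{(-1)})\to E(V)$. It identifies the Frobenius base change of $\cL(V^{(-1)})$ with $\cL'=\cL\cap E'$. We write $I^{(p)}$ for the Frobenius base change of a $K$-vector space $I$. The \emph{Hasse--Witt map} is the $K$-linear map
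$$\Phi_V:\ H(V^{(-1)})^{(p)}=\HH^1(X',\cL')\longrightarrow\HH^1(X,\cL)=H(V).$$
Since $d$ kills $\HH^0(X,\cL)=V^G\otimes K$, the kernel of $\Phi_V$ is $\HH^0(X',d\cL)$. Its cokernel is $\HH^1(X',d\cL)$.

\subsection{Derivations}
A derivation $\delta$ of $L$ is \emph{admissible} if $\delta(k)=0$ and $\delta(K)\subseteq K$. It extends uniquely to $K(Y)$, and the extension commutes with $G$. Hence $\delta$ acts on $E$. It acts on forms by $\delta(a\,dt)=\delta(a)\,dt+a\,d(\delta t)$. This action commutes with $d$ and satisfies the Leibniz rule for all pairings. For $y\in X(K)$ and $\eta\in\Omega$ we have
\begin{equation}
\label{eq:residue}
\mathrm{Res}_y(\delta\eta)=\delta(\mathrm{Res}_y\,\eta).
\end{equation}
Indeed, if $t$ is a local parameter at $y$, then $\delta$ is the sum of a $K$-linear derivation, which sends $\eta$ to an exact form, and of a derivation killing $t$, which acts on Laurent expansions coefficientwise.

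We say $\delta$ is \emph{regular} at $x\in X$ if it preserves $(\pi_*\cO_Y)_x$. It then preserves $\cL_x$ and $\Omega_{X,x}$, and it raises the order of a pole at $x$ by at most one. The regular $K$-linear derivations form the line bundle
$$\cT=(\pi_*T_Y)^G=T_X(-R).$$
In particular, $d\cL\subseteq\cL\otimes\Omega_X(R)$. If a $k$-derivation $\partial$ of $K$ has regular extensions locally on $X$, then these extensions form a $\cT$-torsor. Let $\kappa(\partial)\in\HH^1(X,\cT)$ be its class.

\begin{definition}
\label{def:general}
The cover $\pi$ is \emph{general} if every element of $\HH^1(X,\cT)$ is of the form $\kappa(\partial)$.
\end{definition}

\begin{remark}
\label{rem:general}
(a) Let $K$ be a separable closure of $k(\mathcal{M}_{g,n})$, where $g\ge 3$ and $n\ge 0$. Every tame cover of the universal curve over $\Kb$ that is branched at the marked points descends to $K$. A derivation that preserves $\cO_X$ and the ideal of the marked points also preserves $\cO_Y$, by Abhyankar's lemma. So $\kappa$ is the Kodaira--Spencer isomorphism, and the cover is general.

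(b) The locally trivial deformations of an arbitrary $G$-cover over $k$ are unobstructed, with tangent space $\HH^1(X,\cT)$ (see \cite[\S3]{BM}). Their universal family lies over a power series ring, whose partial derivatives lift locally and give a basis of this space. Its generic fiber, taken over a separably closed field, is therefore general.

(c) If $\pi$ is general, then the Kodaira--Spencer map of $X$ is surjective, so that $\mathrm{Spec}\,K\to\mathcal{M}_g\otimes k$ is dominant. Hence the Jacobian of $X_{\Kb}$ is simple \cite{Mori}.
\end{remark}

A \emph{good point} is a point of $X(K)$ outside $R$. There are infinitely many, since $K$ is separably closed. At each good point $y$ we fix a local parameter $t\in L$, and we use $dt$ to trivialize $\Omega_X$ at $y$. Suppose $\pi$ is general. The \v{C}ech cocycle $t^{-1}d/dt$ on a punctured neighborhood of $y$ defines a class in $\HH^1(X,\cT)$. Hence we can choose an admissible derivation $\delta_y$ such that
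$$\delta_y\text{ is regular on }X-\{y\}\qquad\text{and}\qquad\delta_y-t^{-1}\tfrac{d}{dt}\text{ is regular at }y.$$
This is a \emph{Schiffer variation} at $y$. If a form $s$ is regular at $y$, then near $y$
\begin{equation}
\label{eq:schiffer}
\delta_ys=-s(y)\,t^{-2}dt+\text{(a regular form)}.
\end{equation}
Here expansions are taken in $V\otimes K((t))$, using a point of $Y$ above $y$. For a form with at most a double pole at $y$, we call the coefficient of $t^{-2}dt$ its \emph{leading coefficient}.

\section{Subbundles of small degree}
\label{s:subbundles}

In this section we give two bounds for $e(N)$. Together they will allow us to recognize constant subspaces.

\begin{proposition}
\label{prop:gap}
Suppose $\pi$ is general. If $N$ is a non-constant $\Kb(X)$-subspace of $E\otimes_K\Kb$, then
$$e(N)\ge\frac{g-1}{2r}-r(2\ell+1).$$
In particular, the gonality of $X_{\Kb}$ is at least $(g-1)/4-4\ell-2$.
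\end{proposition}

\begin{proof}
The second statement is the case of the trivial module $V=k^2$. For the first, consider the morphism from $Y_{\Kb}$ to the Grassmannian. If its derivative is zero, then the ratios of its Pl\"ucker coordinates are $p^{\mathrm{th}}$ powers. Extracting roots replaces $V$ by $V^{(-1)}$ and divides $e(N)$ by $p$. So we can assume that the second fundamental form
$$\mathrm{II}:\ \cT\longrightarrow\cH=\mathcal{H}om(\cN,\cL/\cN),\qquad\xi\mapsto(a\mapsto\xi a\bmod\cN),$$
is non-zero, and hence injective. Put $c=r\,e(N)+r^2(2\ell+1)$. By (\ref{eq:lattices}) and (\ref{eq:height}), $\deg\cH\le r\,e(N)+r^2\ell$.

The bundle $\cH$ is a quotient of $\mathcal{E}nd(\cL)$, whose pull-back to $Y$ contains $\mathrm{End}(V)\otimes\cO_Y(-\pi^*R)$ by Lemma \ref{lem:different}. Therefore every quotient sheaf of $\cH$ has degree at least $-r^2\ell$. Let $\cQ$ be such a quotient, and let $\cQ_0$ be the subsheaf generated by its global sections. Then
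$$h^0(\cQ)=h^0(\cQ_0)\le\deg\cQ_0+\mathrm{rank}\,\cQ_0\le\deg\cQ+r^2(\ell+1).$$
We obtain
\begin{equation}
\label{eq:upper}
h^0(\cH)\le c\qquad\text{and}\qquad h^0(\cH/\cT)\le c+2g-2+\ell.
\end{equation}

The subbundle $\cN$ gives a closed point of the Quot scheme of $\cL$ over $K$. Let $K'$ be its residue field. The tangent space at this point has dimension $h^0(\cH)$, so $\dim\Omega_{K'/K}\le c$. By Cartier's equality \cite[Thm.~26.10]{Matsumura}, the kernel of $K'\otimes_K\Omega_{K/k}\to\Omega_{K'/k}$ also has dimension at most $c$.

Choose $\partial_1,\ldots,\partial_m$ such that the $\kappa(\partial_j)$ form a basis of $\HH^1(X,\cT)$, where $m=3g-3+\ell$. Choose regular extensions $\delta_{j,\alpha}$ of $\partial_j$ on the members $U_\alpha$ of an open cover. For $(c_j)$ in a subspace of $(K')^m$ of codimension at most $c$, the derivation $\sum_jc_j\partial_j:K\to K'$ extends to a derivation $\partial'$ of $K'$. Then
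$$\delta'_\alpha(f\otimes a)=\sum_j\delta_{j,\alpha}(f)\otimes c_ja+f\otimes\partial'a$$
defines a derivation of $K(Y)\otimes_KK'$ that is regular over $U_\alpha$. It induces a linear map $\psi_\alpha:\cN\to\cL/\cN$ over $U_\alpha$, and $\psi_\alpha-\psi_\beta=\mathrm{II}(\delta'_\alpha-\delta'_\beta)$. Hence $\sum_jc_j\kappa(\partial_j)$ maps to zero in $\HH^1(\cH)$. It follows that $h^0(\cH/\cT)\ge 3g-3+\ell-c$. Comparing with (\ref{eq:upper}) gives $g-1\le 2c$.
\end{proof}

\begin{lemma}
\label{lem:recognize}
Let $N\subseteq E$ be an $L$-subspace and let $D$ be an effective divisor on $X$. Suppose that for infinitely many good points $z$, every vector in the fiber of $\cN$ at $z$ is the leading coefficient of an exact form in $\HH^0(X,\cN\otimes\Omega_X(D+2z))$. Then $e(N)\le 2r(\deg D+\ell)$.
\end{lemma}

\begin{proof}
We can extend scalars to $\Kb$ and discard the points $z$ in $D$. Let $b$ be one of the given forms, with leading coefficient $\lambda$ at $z$. An exact form has no residue, so $t^2b/dt=\lambda+O(t^2)$. This is a local section of $\cN$ with value $\lambda$ and derivative zero at $z$. Hence the second fundamental form of $\cN$ vanishes at infinitely many points, and so identically. Thus $\cS$ is the pull-back of an equivariant subbundle on $Y'$, and $N=L\otimes_{L'}N'$ for $N'=N\cap E'$. By (\ref{eq:height}) for the cover $Y'\to X'$, the bundle $\cN'=\cN\cap E'$ has degree at least $-e(N)/p-r\ell$. Since $N'$ has a complement in $E'$, the given forms lie in $dN$.

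The dual $N^\vee=L\otimes_{L'}N'^\vee$ also carries an operator $d$. Let $\cA=\cN^\vee(-D)$. We claim that $d\cA$ has no non-zero global section. Let $da$ be one, with local primitives $a_x\in\cA_x$. For $b$ as above, $\langle a-a_x,b\rangle$ is exact, and $\langle a_x,b\rangle$ is regular at $x$ if $x\ne z$. By the residue theorem,
$$0=\sum_x\mathrm{Res}_x\langle a,b\rangle=\mathrm{Res}_z\langle a_z,b\rangle=\langle(da)(z),\lambda\rangle.$$
So $da$ vanishes at infinitely many points, which proves the claim.

It follows that $\chi(d\cA)\le 0$. The kernel of $d$ on $\cA$ is a subsheaf of $\cN'^\vee$ of full rank. Hence $\chi(\cA)\le\chi(\cN'^\vee)$, that is, $\deg\cA\le\deg\cN'^\vee$. This gives $e(N)-r\deg D\le e(N)/p+r\ell$.
\end{proof}

\section{Functions of bounded rank on the square of a curve}
\label{s:kernels}

We will argue by contradiction, using a sequence of general covers for which $\ell$ is bounded and $g\to\infty$. The characteristic, the fields $k$ and $K$ and the group $G$ may vary along the sequence. By Proposition \ref{prop:gap} and Remark \ref{rem:general}(c), the curves $X_{\Kb}$ eventually have gonality at least $g/5$, and they have simple Jacobians. These are the only two properties used in this section.

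Fix a non-principal ultrafilter on the index set. We suppress the index. Thus a point, function, form or divisor means a sequence of such objects, and a statement about them is understood to hold on a set of indices belonging to the ultrafilter. A number is \emph{bounded} if it is bounded on such a set. The phrase \emph{for almost all $y$} means for all sequences of good points that avoid some sequence of finite sets; the sizes of these sets need not be bounded. If a termwise property holds for almost all $y$ in this sense, then on a set of indices in the ultrafilter it holds at all but finitely many good points. For otherwise we could choose a sequence of points at which it fails.

Let $\bK$, $\bL$ and $\bM$ be the ultraproducts of the fields $K$, $K(X)$ and $K(X\times X)$. Spans, dimensions and codimensions are those of ordinary linear algebra over $\bK$, unless we specify $\bL$. An ultraproduct of $K$-vector spaces is finite dimensional if and only if their dimensions are bounded. The natural map
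$$\bR=\bL\otimes_{\bK}\bL\longrightarrow\bM$$
is injective, and the same is true for more factors. Its image consists of the functions $\sum_ia_i(x)b_i(y)$ with a bounded number of terms. We say these have \emph{bounded rank}. They have no pole along the diagonal.

A function $u\in\bM$ has bounded rank if and only if its slices $u(\cdot,y)$ lie, for almost all $y$, in a fixed finite dimensional subspace of $\bL$. Indeed, the coordinates of such a slice are recovered by evaluating it at suitable fixed points, so they are rational functions of $y$.

Let $S$ be a $\bK$-subspace of a finite dimensional $\bL$-vector space. The $\bL$-subspaces that contain a subspace of finite codimension in $S$ are closed under finite intersections. We call the smallest one the \emph{stable span} of $S$.

\begin{proposition}
\label{prop:division}
Let $S$ be a $\bK$-subspace of $\bL^w$ with the following properties.
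\begin{itemize}
\item[(a)] The stable span of $S$ is $\bL^w$.
\item[(b)] There is a constant $c$ such that the poles of any finite set of determinants $\det(b_1,\ldots,b_w)$, with $b_i\in S$, are bounded by an effective divisor of degree at most $cg$.
\end{itemize}
Suppose $u,u'\in\bM^w$ satisfy
$$b(x)\cdot u(x,y)+b(y)\cdot u'(x,y)\in\bR\qquad\text{for all }b\in S.$$
Then $u\in\bR^w$.
\end{proposition}

\begin{proof}
\emph{Step 1: A non-zero minor.} Fix an integer $n>5c$, $n\ge 1$. Consider the rows $(b(x_0),\ldots,b(x_n))$, for $b\in S$. They have length $(n+1)w$ and entries in the domain $\bL^{\otimes(n+1)}$. We claim that they have a non-zero maximal minor $Q(x_0,\ldots,x_n)$.

Otherwise there are vectors $\alpha_0,\ldots,\alpha_n$ over this domain, not all zero, with $\sum_i\alpha_i\cdot b(x_i)=0$ for all $b\in S$. By symmetry, we can assume $\alpha_0\ne 0$. Choose a linear form $\tau$ on $\bL^{\otimes n}$ such that $\alpha=(1\otimes\tau)\alpha_0\in\bL^w$ is non-zero. Applying $1\otimes\tau$ to the relation shows that $\alpha\cdot b$ lies in the span of the finitely many first tensor factors occurring in $\alpha_1,\ldots,\alpha_n$. So $\alpha$ kills a subspace of finite codimension in $S$, contrary to (a).

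From now on we use only the finitely many $b$ that occur in $Q$. Let $\mathfrak{a}\subseteq\bR$ be the ideal generated by the $2w\times 2w$ minors of the rows $(b(x),b(y))$. By Laplace expansion, $Q$ lies in the ideal generated by $\mathfrak{a}(x_0,x_i)$ for each $1\le i\le n$. In particular $\mathfrak{a}\ne 0$. By Cramer's rule, $\mathfrak{a}u\subseteq\bR^w$. These facts are preserved when we replace each $K$ by $\Kb$, and this does not change the rank of a function. So we can assume that $K$, and hence $\bK$, is algebraically closed.

\emph{Step 2: Factoriality.} Since $\mathfrak{a}\ne 0$, there is a subfield $L_0\subseteq\bL$, finitely generated over $\bK$, such that the entries of $u$ lie in the fraction field of $R_0=L_0\otimes_{\bK}L_0$. We claim that $R_0$ is factorial. Let $Z$ be a normal projective model of $L_0$. The ring $R_0$ is a Noetherian normal domain. Its class group is the group of divisor classes on $Z\times Z$ modulo those coming from the two factors. This is the group of homomorphisms from the Albanese variety of $Z$ to its Picard variety \cite[Chap.~VI]{Lang}.

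Suppose $Z$ has a non-constant rational map to an abelian variety over $\bK$. This abelian variety and its group law are defined by finitely many polynomials. So it comes from a sequence of abelian varieties of a fixed dimension, and its non-constant $\bL$-point comes from a sequence of non-constant morphisms from the curves $X$. This is impossible, because the Jacobians are simple and $g\to\infty$. Hence the Albanese variety of $Z$ is zero, which proves the claim.

\emph{Step 3: Counting zeros.} Suppose some entry of $u$ does not lie in $\bR$. Write it as $f/h$ in lowest terms over $R_0$. Then $h$ is not a unit of $R_0$, so it is not a product of a function of $x$ and a function of $y$. Since $\bR$ is flat over $R_0$, the element $f$ is not a zero divisor on $\bR/h\bR$. Therefore $\mathfrak{a}\subseteq h\bR$, and $Q$ is divisible by each of $h(x_0,x_1),\ldots,h(x_0,x_n)$ in $\bL^{\otimes(n+1)}$.

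We now work on a single curve of the sequence. The divisor of $h$ on $X\times X$ is the sum of a combination of fibers of the two projections and an effective divisor $B$ containing no such fiber. Since $h$ is not a product, $B\ne 0$. For general $y$, the divisors $B_y$ on $X$ are linearly equivalent and avoid any given finite set. Hence $\deg B_y$ is at least the gonality, so at least $g/5$. For general $y_1,\ldots,y_n$, the divisors $B_{y_i}$ are disjoint, and they avoid the poles of the finitely many functions of $x_0$ that occur in the quotients $Q/h(x_0,x_i)$. So the non-zero function $Q(\cdot,y_1,\ldots,y_n)$ has at least $ng/5>cg$ zeros. But it is a linear combination of determinants $\det(b_1,\ldots,b_w)$. This contradicts (b).
\end{proof}

\section{Variation of exact differentials}
\label{s:variation}

We begin with the first order calculation, which concerns a single general cover. For a subspace $I\subseteq H(V^{(-1)})$, let
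$$A'_I\subseteq\HH^0(X',d\cL)\qquad\text{and}\qquad A_I\subseteq\HH^0(X,\cL^\vee\otimes\Omega_X)$$
be the kernel of $\Phi_V$ on $I^{(p)}$ and the annihilator of $\Phi_V(I^{(p)})$ under Serre duality. Their elements are forms with values in $V$ and $V^*$, respectively, whose poles are bounded by $R$.

\begin{lemma}
\label{lem:firstorder}
Suppose $\pi$ is general. Let $\omega\in A_I$ and $\omega'\in A'_I$.
\begin{itemize}
\item[(i)] The quadratic differential $\langle\omega,\omega'\rangle$ is zero.
\item[(ii)] Modulo exact forms, the forms $\delta\omega$ with $\delta$ admissible span a space of dimension at most the codimension of $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y$ be a good point. Then $H(V)=E/(\cL_y+\HH^0(X-\{y\},\cL))$, and Serre duality is given by the residue at $y$. Let $J\subseteq E(V^{(-1)})$ be the preimage of $I$ under the corresponding presentation of $H(V^{(-1)})$. By the definition of $A_I$,
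\begin{equation}
\label{eq:annihilate}
\mathrm{Res}_y\langle\omega,\varphi(\alpha)\rangle=0\qquad\text{for all }\alpha\in J.
\end{equation}
By the definition of $A'_I$, there is a relation
$$\sum_jc_j\varphi(\alpha_j)=a-a_y$$
with $c_j\in K$, $\alpha_j\in J$, $a\in\HH^0(X-\{y\},\cL)$, $a_y\in\cL_y$ and $\omega'=da=da_y$. Admissible derivations kill the image of $\varphi$. Hence $\sum_j\delta_y(c_j)\varphi(\alpha_j)=\delta_ya-\delta_ya_y$, where $\delta_ya$ is regular on $X-\{y\}$. Pairing with $\omega$ gives $0=\mathrm{Res}_y\langle\omega,\delta_ya_y\rangle=\langle\omega,\omega'\rangle(y)$. Since $y$ is arbitrary, (i) follows.

To a $V^*$-valued form $\eta$ we attach the semilinear form $\alpha\mapsto\mathrm{Res}_y\langle\eta,\varphi(\alpha)\rangle$ on $E(V^{(-1)})$. The image of $\varphi$ spans $E'$ over $K$. So if this semilinear form is zero, then $C\langle\eta,e\rangle=0$ for all $e\in E'$, and $\eta$ is exact. By (\ref{eq:residue}) and (\ref{eq:annihilate}), the semilinear form attached to $\delta\omega$ vanishes on $J$. This proves (ii).
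\end{proof}

For the rest of this section we use the conventions of \S\ref{s:kernels}. We suppose that $V$ is semisimple and of bounded dimension.

\begin{lemma}
\label{lem:bounded}
If $D$ is an effective divisor of bounded degree, then the space of exact forms in $\HH^0(X,\cL\otimes\Omega_X(D))$ has bounded dimension.
\end{lemma}

\begin{proof}
We can assume $V$ is simple. The number $\chi(d\cL)=v(V^{(-1)})-v(V)$ is bounded. It is enough to bound $h^0(d\cL)$ for all simple $V$. For then $h^1(d\cL(V^*))$ is bounded, which gives the case $D=0$ by Lemma \ref{lem:duality} and (\ref{eq:lattices}). Allowing poles on $D$ adds at most $r\deg D$ to the dimension.

Suppose that $A'=\HH^0(X',d\cL)$ is infinite dimensional over $\bK$. Let $N\otimes\Omega\ne 0$ be its stable span. Then $A'_0=A'\cap(N\otimes\Omega)$ has finite codimension in $A'$, and it spans $N\otimes\Omega$ over $\bL$. For a good point $y$, the map
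$$N\otimes\Omega\longrightarrow(E/N)\otimes\Omega,\qquad s\mapsto\delta_ys,$$
is $\bL$-linear. If $s\in A'$ vanishes at $y$, then $\delta_y$ sends the regular local primitives of $s$ to regular sections of $\cL$, so that $\delta_ys\in A'$. Hence our map sends a subspace of finite codimension in $A'_0$ into the finite dimensional space $A'/A'_0$. Its kernel therefore contains a subspace of finite codimension in $A'$. By the minimality of $N$, the map is zero.

Thus, for $s\in A'_0$, the form $\delta_ys$ is an exact section of $\cN\otimes\Omega_X(R+2y)$ with leading coefficient $-s(y)$. For almost all $y$, these coefficients fill the fiber of $\cN$. By Lemma \ref{lem:recognize}, $e(N)$ is bounded. By Proposition \ref{prop:gap}, $N$ is constant, so $N=E$. Now Lemma \ref{lem:firstorder}(i), with $I=H(V^{(-1)})$, shows that $h^1(d\cL)=0$. This contradicts the boundedness of $\chi(d\cL)$.
\end{proof}

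We next construct an analogue of the classical bidifferential of the second kind. Let $\Delta\subset X\times X$ be the diagonal, and let $e_i$, $e_i^*$ and $t$ be as in (\ref{eq:bases}).

\begin{lemma}
\label{lem:kernel}
There are an effective divisor $D$ of bounded degree and a global section $\cG(x,y)$ of
$$\left(\cL(V)\otimes\Omega_X(D)\right)\boxtimes\left(\cL(V^*)\otimes\Omega_X(D)\right)(2\Delta)$$
with the following properties. For almost all $y$, the components of $\cG(\cdot,y)$ and $\cG(y,\cdot)$ are exact forms. Moreover,
\begin{equation}
\label{eq:pole}
\cG(x,y)-\sum_ie_i(x)\otimes e_i^*(y)\,\frac{dt(x)\,dt(y)}{(t(x)-t(y))^2}
\end{equation}
is regular at the generic point of $\Delta$.
\end{lemma}

\begin{proof}
Take $D=R+2D_1$, where $D_1$ is a sum of distinct good points. Let $\cB$ and $\cB^*$ be the bundles on $X'$ of exact forms in $\cL(V)\otimes\Omega_X(D)$ and in $\cL(V^*)\otimes\Omega_X(D)$. By Lemma \ref{lem:duality} and (\ref{eq:lattices}), the Serre dual of $\cB$ is
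$$d\left(\cL(V)^\vee(-D)\right)\subseteq d\left(\cL(V^*)(-2D_1)\right)\subseteq\cL(V^*)\otimes\Omega_X(R-D_1).$$
In particular, it is contained in $\cB^*$. The same holds with $V$ and $V^*$ interchanged. By Lemma \ref{lem:bounded}, we can choose $D_1$ of bounded degree such that $\HH^1(\cB)=\HH^1(\cB^*)=0$. Then $\HH^1(X'\times X',\cB\boxtimes\cB^*)=0$.

Let $\Delta'$ be the diagonal of $X'\times X'$. The restriction of $(\cB\boxtimes\cB^*)(\Delta')$ to $\Delta'$ is $\cB\otimes\cB^*\otimes T_{X'}$, which contains $\mathcal{E}nd(\cB)$. So $-\mathrm{id}_{\cB}$ lifts to a global section $\cG$ of $(\cB\boxtimes\cB^*)(\Delta')$. We view $\cG$ as a rational section on $X\times X$. It is exact in each variable, and it has the required poles away from $\Delta$. Write $t_1=t(x)$ and $t_2=t(y)$. By (\ref{eq:bases}), the polar part of $\cG$ along $\Delta$ is $\sum_ie_i(x)\otimes e_i^*(y)\,dt_1\,dt_2$ multiplied by
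$$-\frac{\sum_{j=1}^{p-1}j\,t_1^{j-1}t_2^{p-1-j}}{t_1^p-t_2^p}=\frac{(t_1-t_2)^{p-2}}{(t_1-t_2)^p}=\frac{1}{(t_1-t_2)^2}.$$
The first equality comes from differentiating $\sum_{j=0}^{p-1}t_1^jt_2^{p-1-j}=(t_1-t_2)^{p-1}$.
\end{proof}

We regard $\cG(x,y)$ as a linear map from the fiber of $\cL$ at $y$ to its fiber at $x$. Call a form $s$ \emph{nearly exact} if its divisor of poles $D_s$ has bounded degree and the forms $\delta_ys$ span a finite dimensional space modulo exact forms. Every exact form with poles of bounded degree is nearly exact.

Let $s$ be a nearly exact $V$-valued form. By (\ref{eq:schiffer}) and (\ref{eq:pole}), for almost all $y$ the form $\delta_ys+\cG(\cdot,y)s(y)$ is regular at $y$. Its poles are therefore bounded by the fixed divisor $D+2D_s$. Modulo exact forms it lies in a fixed finite dimensional space. By Lemma \ref{lem:bounded}, there is a finite dimensional space $\Theta_s$ such that
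\begin{equation}
\label{eq:rauch1}
\delta_ys+\cG(\cdot,y)s(y)\in\Theta_s\qquad\text{for almost all }y.
\end{equation}
In the same way, for a nearly exact $V^*$-valued form $b$ there is a finite dimensional space $\Theta_b$ such that
\begin{equation}
\label{eq:rauch2}
\delta_yb+b(y)\cG(y,\cdot)\in\Theta_b\qquad\text{for almost all }y.
\end{equation}

\begin{proposition}
\label{prop:key}
Let $s$ be a nearly exact $V$-valued form. Suppose $\lambda_0\in E(V^*)$ satisfies $\langle\lambda_0,\delta_ys\rangle=0$ for all good points $y$. Then there is a constant subspace $N\subseteq E(V^*)$ that contains $\lambda_0$ and is orthogonal to $s$.
\end{proposition}

\begin{proof}
We use a fixed non-zero element of $\Omega$ to view differentials on $X\times X$ as functions; the notion of bounded rank does not depend on this choice. Put $f(x,y)=\cG(x,y)s(y)$, and define
$$N=\{\lambda\in E(V^*)\;;\;\langle\lambda(x),f(x,y)\rangle\text{ has bounded rank}\}.$$
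This is an $\bL$-subspace. It contains $\lambda_0$ by (\ref{eq:rauch1}). It is orthogonal to $s$ by (\ref{eq:pole}), because a function of bounded rank has no pole on $\Delta$. We must show that $N$ is constant.

Let $\lambda_1,\ldots,\lambda_n$ be an $\bL$-basis of $N$. For almost all $z$, the form
$$b_{z,j}=\lambda_j(z)\,\cG(z,\cdot)$$
is exact, its poles are bounded by $D+2z$, and its leading coefficient at $z$ is $\lambda_j(z)$. Let $\widetilde{S}$ be the $\bK$-span of all these forms, and let $N_1\otimes\Omega$ be its stable span. We claim that $N_1\subseteq N$.

We have $\langle b_{z,j},s\rangle=\langle\lambda_j(z),f(z,\cdot)\rangle$. By the definition of $N$, these quadratic differentials span a finite dimensional space. Hence
$$S=\{b\in\widetilde{S}\cap(N_1\otimes\Omega)\;;\;\langle b,s\rangle=0\}$$
has finite codimension in $\widetilde{S}$, and so it has the same stable span. Each $b\in S$ is exact with poles of bounded degree. We apply $\delta_y$ to the identity $\langle b,s\rangle=0$ and use (\ref{eq:rauch1}) and (\ref{eq:rauch2}). This shows that the slices of
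\begin{equation}
\label{eq:relation}
\langle b(x),f(x,y)\rangle+\langle b(y),f(y,x)\rangle
\end{equation}
lie in $\langle b,\Theta_s\rangle+\langle\Theta_b,s\rangle$ for almost all $y$. So (\ref{eq:relation}) has bounded rank.

Choose $\beta_1,\ldots,\beta_w\in S$ that form an $\bL$-basis of $N_1\otimes\Omega$, and use them to view $S$ as a subspace of $\bL^w$. Condition (a) of Proposition \ref{prop:division} holds by construction. Any finite subset of $S$ containing the $\beta_i$ consists of sections of $\cN_1\otimes\Omega_X(D')$, for some $D'$ of bounded degree. By (\ref{eq:height}), the determinant of this bundle has degree at most $w(2g-2+\deg D')\le 3wg$. The zero divisor of its section $\beta_1\wedge\cdots\wedge\beta_w$ bounds the poles of all determinants formed from the subset. So (b) holds with $c=3w$. We apply Proposition \ref{prop:division} to
$$u_i=\langle\beta_i(x),f(x,y)\rangle\qquad\text{and}\qquad u'_i=\langle\beta_i(y),f(y,x)\rangle.$$
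It shows that the $u_i$ have bounded rank. This means $\beta_i\in N\otimes\Omega$, and proves the claim.

Consequently $\widetilde{S}\subseteq(N\otimes\Omega)+\Theta$ for a finite dimensional subspace $\Theta$ of $\widetilde{S}$. The forms in $\Theta$ are exact, and their poles are bounded by a divisor $D''\ge D$ of bounded degree. For almost all $z$, subtracting an element of $\Theta$ from $b_{z,j}$ gives an exact section of $\cN\otimes\Omega_X(D''+2z)$ with leading coefficient $\lambda_j(z)$. By Lemma \ref{lem:recognize}, $e(N)$ is bounded. By Proposition \ref{prop:gap}, $N$ is constant.
\end{proof}

\section{The rank of the Hasse--Witt maps}
\label{s:rank}

We now return to individual covers.

\begin{proposition}
\label{prop:maxrank}
For all $r$ and $\ell$ there is an integer $g_0(r,\ell)$ with the following property. Suppose $\pi$ is general, $\deg R\le\ell$ and $g\ge g_0(r,\ell)$. Let $V$ be simple of dimension at most $r$, and let $I\subseteq H(V^{(-1)})$ have codimension at most $r\ell+1$. Then one of the following holds.
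\begin{itemize}
\item[(a)] The map $\Phi_V:I^{(p)}\to H(V)$ is injective or surjective.
\item[(b)] The module $V$ is symplectic, $I=H(V^{(-1)})$, and the kernel and cokernel of $\Phi_V$ have dimension one.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\omega'\in A'_I$ and $\omega\in A_I$. Using dual bases of $V$ and $V^*$, write $\omega'=\sum_iv_i\otimes\eta_i$ and $\omega=\sum_iv_i^*\otimes\theta_i$ with $\eta_i,\theta_i\in\Omega_{K(Y)/K}$. We first show that if $g$ is large in terms of $r$ and $\ell$, then (\ref{eq:twopoint}) holds, that is,
\begin{equation}
\label{eq:skew}
\sum_i(\theta_i\otimes\eta_i+\eta_i\otimes\theta_i)=0\qquad\text{in }\Omega_{K(Y)/K}\otimes_K\Omega_{K(Y)/K}.
\end{equation}
Otherwise there is a sequence of counterexamples with $g\to\infty$, to which we apply \S\ref{s:variation}. The form $s=(\omega',\omega)$ has values in the semisimple module $V\oplus V^*$, and it is nearly exact by Lemma \ref{lem:firstorder}(ii). The form $s^*=(\omega,\omega')$ has values in the dual module. By Lemma \ref{lem:firstorder}(i),
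$$\langle s^*,\delta_ys\rangle=\langle\omega,\delta_y\omega'\rangle+\langle\delta_y\omega,\omega'\rangle=\delta_y\langle\omega,\omega'\rangle=0.$$
By Proposition \ref{prop:key}, $s^*$ takes values in a $K$-subspace $N_0$ of $(V^*\oplus V)\otimes K$, and $s$ takes values in $N_0^\perp$. This gives (\ref{eq:skew}), a contradiction. We let $g_0(r,\ell)$ be the resulting bound.

Suppose now that (a) fails, and take $\omega$ and $\omega'$ to be non-zero. The smallest subspace of $V\otimes K$ in which $\omega'$ takes values is $G$-stable, so it is all of $V\otimes K$. Hence the $\eta_i$ are linearly independent over $K$, and likewise the $\theta_i$. By (\ref{eq:skew}), the two families have the same span. So $\omega=J\omega'$ for a unique linear isomorphism $J:V\otimes K\to V^*\otimes K$. By uniqueness $J$ is $G$-equivariant, and by (\ref{eq:skew}) it is skew-symmetric.

By Schur's lemma, $J$ is a scalar multiple of a fixed isomorphism $J_0:V\to V^*$. Since $\omega$ and $\omega'$ were arbitrary, $A_I$ and $A'_I$ have dimension one. If $p$ is odd, $J_0$ is alternating. If $p=2$, the function $v\mapsto\langle J_0v,v\rangle$ is semilinear and $G$-invariant, so its kernel is a submodule of codimension at most one. Since $\dim V>1$ by Lemma \ref{lem:firstorder}(i), $J_0$ is again alternating.

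Finally, $\omega=J\omega'$ is exact, so it annihilates the whole image of $\Phi_V$. Thus (a) also fails for the full space $H(V^{(-1)})$, and the same argument shows that $\Phi_V$ has one-dimensional kernel and cokernel. Therefore $\dim I=\dim H(V)=\dim H(V^{(-1)})$.
\end{proof}

For a simple module $V$, define $\epsilon(V)=1$ if $\Phi_{V^{(1)}}:H(V)^{(p)}\to H(V^{(1)})$ is neither injective nor surjective, and $\epsilon(V)=0$ otherwise.

\begin{lemma}
\label{lem:parity}
Suppose $p$ is odd, $\pi$ is tame and $V$ is symplectic. Then $\Phi_{V^{(1)}}$ is a map between spaces of the same dimension, and the dimension of its kernel is congruent modulo $2$ to the sum in Theorem $\ref{thm:main}\mathrm{(ii)}$.
\end{lemma}

\begin{proof}
We can work over $\Kb$. Put $W=V^{(1)}$ and $\cL=\cL(W)$. Since $\pi$ is tame, the functor $(\pi_*\,\cdot\,)^G$ is exact on equivariant coherent sheaves, and $\cL^\vee\otimes\Omega_X=(W^*\otimes\pi_*\Omega_Y)^G$. So the exact forms in this sheaf make up $d\cL(W^*)$. By Lemma \ref{lem:duality}, the symplectic form on $W$ gives a perfect pairing
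$$d\cL\times d\cL\longrightarrow\Omega_{X'},\qquad(da,db)\mapsto C\langle a,db\rangle.$$
It is symmetric, because $C$ kills $d\langle a,b\rangle=\langle a,db\rangle-\langle b,da\rangle$. Self-duality gives $\chi(d\cL)=0$, which is the first assertion.

Choose a Lagrangian $L'$-subspace $N'$ of $E'(W)$, and put $N=L\otimes_{L'}N'$ and $\cN'=\cN\cap N'$. By the exactness above, $d\cN$ is a subbundle of $d\cL$, and it is Lagrangian. Mumford's theorem \cite{Mumford} says that in odd characteristic $h^0$ modulo $2$ is constant in connected families of bundles with a non-degenerate quadratic form with values in the canonical bundle. We apply this to the degeneration of $d\cL$ to the direct sum of $d\cN$ and its Serre dual. It gives
$$h^0(d\cL)\equiv h^0(d\cN)+h^1(d\cN)\equiv\chi(d\cN)=\deg\cN-\deg\cN'\mod 2.$$

Let $x$ be a branch point with $\#G_x=n$, and let $u$ be a local parameter on $Y$ above $x$ on which $G_x$ acts by $\theta_x$. The subbundle of $W\otimes\cO_{Y'}$ defined by $N'$ has a local basis of eigenvectors $w_j$ for $G_x$, with characters $\theta_x^{-pa_j}$, where $0\le a_j<n$. Since its fiber is Lagrangian, the $a_j/n$ consist of one member of each pair of exponents of $V$. After completion at $x$, $\cN'$ is generated by the $u^{pa_j}w_j$, and $\cN$ is generated by the $u^{pa_j-n\lfloor pa_j/n\rfloor}w_j$. Hence
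$$\deg\cN=p\deg\cN'+\sum_x\sum_j\lfloor pa_j/n\rfloor.$$
Since $p-1$ is even, the congruence follows. The choice within each pair does not matter, because $\lfloor p\alpha\rfloor+\lfloor p(1-\alpha)\rfloor=p-1$ for every non-zero exponent $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Properties (i) and (ii) of $\epsilon$ follow from Proposition \ref{prop:maxrank} and Lemma \ref{lem:parity}. Put $h_i=\dim H(V^{(i)})$ and $\epsilon_i=\epsilon(V^{(i)})$. These sequences are periodic, since $V=k\otimes_{\mathbb{F}_q}V_0$ for a module $V_0$ over a finite field. By (\ref{eq:lattices}) and (\ref{eq:RR}), any two of the $h_i$ differ by at most $r\ell$. If $\epsilon_i=1$, then $h_{i+1}=h_i$.

Define $I_0=H(V)$ and $I_{i+1}=\Phi_{V^{(i+1)}}(I_i^{(p)})$. By induction and Proposition \ref{prop:maxrank}, each $I_i$ has codimension at most $r\ell+1$, and
$$\dim I_{i+1}=\min\{\dim I_i,\ h_{i+1}-\epsilon_i\}.$$
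So for large $i$, the dimension of $I_i$ is
\begin{equation}
\label{eq:gamma}
\gamma=\min_i(h_i-\epsilon_i)=(g-1)\dim V+\dim V^G+\min_i\left(v(V^{(i)})-\epsilon_i\right).
\end{equation}

It remains to relate $\gamma$ to $\mu(V)$, which is standard (compare \cite{Borne,Pink}). Extend scalars to $\Kb$. Let $j:U=X-T\to X$ be the inclusion, and let $\mathcal{V}$ be the \'etale sheaf on $U$ defined by $V_0$. Let $F$ be the endomorphism of $\cL=(V_0\otimes_{\mathbb{F}_q}\pi_*\cO_Y)^G$ that raises functions to the $q^{\mathrm{th}}$ power. The sequence of \'etale sheaves
\begin{equation}
\label{eq:AS}
0\longrightarrow j_*\mathcal{V}\longrightarrow\cL\xrightarrow{\,1-F\,}\cL\longrightarrow 0
\end{equation}
is exact. Indeed, in the stalk at a closed point $x$, the map $1-F$ is bijective on the sections vanishing above $x$, by Hensel's lemma, and it is surjective on the quotient $V_0^{G_x}\otimes\Kb$. Moreover, $1-F$ is surjective on the finite dimensional cohomology groups of $\cL$. Hence $\HH^1(X,j_*\mathcal{V})$ is the space of fixed vectors of $F$ on $\HH^1(X,\cL)$, which has dimension $\gamma$ over $\mathbb{F}_q$. Comparing $j_!\mathcal{V}$ with $j_*\mathcal{V}$ gives
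\begin{equation}
\label{eq:compact}
\dim\HH^1_c(U,\mathcal{V})=\gamma+\sum_{x\in T}\dim V^{G_x}-\dim V^G.
\end{equation}

The Cartier operator is adjoint to Frobenius \cite{Serre}, so $\Lambda$ is dual to $M=\HH^1_c(\pi^{-1}U,\mathbb{F}_p)$. Since $M$ is projective and $P(V)$ has socle $V$,
$$\mu(V)=\dim\mathrm{Hom}_G(V,k\otimes\Lambda)=\dim(V_0\otimes M)_G=\dim(V_0\otimes M)^G.$$
As $\HH^0_c(\pi^{-1}U,\mathbb{F}_p)=0$, the Hochschild--Serre spectral sequence identifies the last space with $\HH^1_c(U,\mathcal{V})$. The theorem now follows from (\ref{eq:gamma}) and (\ref{eq:compact}).
\end{proof}

\begin{remark}
\label{rem:quaternion}
The term $\epsilon$ cannot be omitted. Let $G$ be the quaternion group of order $8$, and let $V$ be its simple module of dimension two. Suppose there is an odd number of branch points, each with inertia group of order two. Then $V^{(1)}\cong V$, and all exponents equal $1/2$. So $\epsilon(V)=1$ exactly when $p\equiv 3\bmod 4$.
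\end{remark}

\section{\'Etale covers of the generic curve}
\label{s:etale}

In this section $p$ is odd and $k=\overline{\mathbb{F}}_p$. By Remark \ref{rem:general}(a), every \'etale Galois cover of the generic curve comes from a general cover over a separable closure $K$ of $k(\mathcal{M}_g)$. For such a cover $R=0$ and $v=0$, and the functor $V\mapsto d\cL(V)$ is exact.

\begin{proof}[Proof of Theorem $\ref{thm:ordinary}$]
Let $V$ be simple of dimension at most $r$. The sum in Lemma \ref{lem:parity} is empty, so case (b) of Proposition \ref{prop:maxrank} does not occur. By (\ref{eq:RR}), $\Phi_V$ is bijective. In other words,
\begin{equation}
\label{eq:vanish}
\HH^0(X',d\cL(V))=\HH^1(X',d\cL(V))=0.
\end{equation}
By exactness, (\ref{eq:vanish}) holds for every $V$ whose composition factors have dimension at most $r$.

If $V$ is the permutation module of an \'etale cover $Z\to X$, then $d\cL(V)$ is the direct image of the sheaf of locally exact differentials of $Z$. So (\ref{eq:vanish}) says that the Cartier operator is injective on $\HH^0(Z,\Omega_Z)$, which means that $Z$ is ordinary. This proves (i).

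For $V$ as in (ii), all the maps $\Phi_{V^{(i)}}$ are bijective. Hence (\ref{eq:AS}) gives $\dim\HH^1(\Pi,V)=\dim H(V)$, and (ii) follows from (\ref{eq:RR}).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:embedding}$]
For every finite $\mathbb{F}_p[\Pi]$-module $M$, the group $\HH^2(\Pi,M)$ embeds in the \'etale cohomology group $\HH^2(X,M)$, which is zero by (\ref{eq:AS}). So the deformation problem in (ii) is unobstructed. By \cite{Mazur}, its universal ring is a power series ring, and the number of variables is the dimension of $\HH^1$ of the adjoint representation. This is $n^2(g-1)+1$ by Theorem \ref{thm:ordinary}(ii).

In (i), the group $P$ acts trivially on each $V$, so that $\Pi$ acts on $V$ through the given surjection. The inequalities are necessary, by Theorem \ref{thm:ordinary}(ii) and the injectivity of inflation. For the converse we argue as in \cite{PS,Borne}. Refine $1\le\mathrm{Fr}(P)\le P$ to part of a chief series of $\Gamma$, and lift one step at a time. At each step we have quotients $\Gamma_1$ and $\Gamma_0=\Gamma_1/M$ of $\Gamma$, with $M$ a simple $\mathbb{F}_p[\Gamma_0]$-module, and a surjection $\Pi\to\Gamma_0$. It has a lift to $\Gamma_1$ because $\HH^2(\Pi,M)=0$. If the extension does not split, every lift is surjective.

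Suppose the extension splits. Since $\mathrm{Fr}(P)\le\mathrm{Fr}(\Gamma)$, the module $M$ is then a composition factor of $P/\mathrm{Fr}(P)$. So $k\otimes M$ is a direct sum of modules $V$ as in the statement. The lifts correspond to the $1$-cocycles of $\Pi$ in $M$, and the non-surjective lifts correspond to those inflated from $\Gamma_0$. By the splitting, the hypothesis and Theorem \ref{thm:ordinary}(ii),
$$\dim\HH^1(\Gamma_0,M)<\dim\HH^1(\Gamma_1,M)\le\dim\HH^1(\Gamma,M)\le\dim\HH^1(\Pi,M).$$
Hence there is a surjective lift.
\end{proof}

\end{document}
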